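\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator\curl{curl}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\Real{Re}
\DeclareMathOperator\sech{sech}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\Sph{\mathbb S}
\newcommand\bE{\mathbb E}
\newcommand\cT{\mathcal T}
\newcommand\cA{\mathcal A}
\newcommand\cU{\mathcal U}
\newcommand\ep\varepsilon
\newcommand\ga\gamma
\newcommand\de\delta
\newcommand\om\omega
\newcommand\ka\kappa
\newcommand\te\theta
\newcommand\pd\partial
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
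\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Knots and chaos in random Beltrami fields]{A short proof that random
Beltrami fields\\ exhibit knots and chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Enciso, Peralta-Salas and Romaniega that
a Gaussian random Beltrami field on~$\RR^3$ almost surely has a positive density
of horseshoes, and of periodic orbits and invariant tori of every knot type. The
original proof invokes the realization theorems for knotted vortex lines and
vortex tubes, and evaluates two Melnikov integrals numerically. We replace these
three constructions by a single one: in a thin tube around any knot, rescaled
Beltrami fields converge to an explicit, periodically forced cubic Hamiltonian
system. All three kinds of invariant sets can be read off from this system. The
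proof needs no boundary value problems and no numerics.
\end{abstract}

\maketitle

\section{Introduction}

A Beltrami field is a solution of
\[
\curl u=u
\]
on~$\RR^3$ or on an open subset of it. These fields are steady Euler flows, and
they are the ones that escape the integrability imposed by Arnold's structure
theorem. Arnold~\cite{Ar65} expected their trajectories to be as intricate as
those of celestial mechanics, where invariant tori alternate with chaotic zones.

Enciso and Peralta-Salas showed that Beltrami fields can have periodic
orbits~\cite{Annals} and invariant tori~\cite{Acta} of any knot type. Building on
this, Enciso, Peralta-Salas and Romaniega~\cite{EPR} proved that Arnold's picture
holds almost surely for a natural Gaussian measure. The purpose of this paper is
to prove their main theorem in a few pages, from classical facts alone. No result
of~\cite{Annals,Acta,EPR} is used.

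\subsection{Gaussian random Beltrami fields on~$\RR^3$}

Let $Y_{lm}$ be an orthonormal basis of real spherical harmonics on the unit
sphere~$\Sph$, and let $d\sigma$ be the area measure. Following~\cite{EPR}, put
\begin{gather*}
p(\xi):=\tfrac18\big(\tfrac{15}\pi\big)^{1/2}(1+\sqrt7\,i\xi_1)\,
(\xi_1^2-1,\ \xi_1\xi_2-i\xi_3,\ \xi_1\xi_3+i\xi_2)\,,\\
U_{lm}(x):=\int_{\Sph} i^l\,Y_{lm}(\xi)\,p(\xi)\,e^{i\xi\cdot x}\,d\sigma(\xi)\,.
\end{gather*}
The \emph{Gaussian random Beltrami field} is
\begin{equation}\label{defu}
u:=\sum_{l=0}^\infty\sum_{m=-l}^l a_{lm}\,U_{lm}\,,
\end{equation}
where the $a_{lm}$ are independent standard Gaussian variables.

A \emph{horseshoe} is the union of the orbits through a compact hyperbolic set on
which an iterate of a Poincar\'e map is conjugate to a Bernoulli shift. An
invariant torus is \emph{ergodic} if its orbits are dense in it. Let $\ga$ be a
smoothly embedded closed curve and let $\cT$ be a \emph{knotted torus}, that is,
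the boundary of a smoothly embedded solid torus (the trivial knot is allowed).
Inside the ball~$B_R$ we consider:
\begin{enumerate}
\item the number $N_u^{\rm h}(R)$ of pairwise disjoint horseshoes of~$u$;
\item the number $N_u^{\rm o}(R;[\ga])$ of periodic orbits isotopic to~$\ga$;
\item the inner measure $V_u^{\rm t}(R;[\cT])$ of the union of the ergodic
invariant tori isotopic to~$\cT$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 1.2]{EPR}}]\label{T.main}
For every closed curve~$\ga$ and every knotted torus~$\cT$ there are positive
constants $\nu^{\rm h}$, $\nu^{\rm o}([\ga])$ and $\nu^{\rm t}([\cT])$ such that,
with probability~$1$,
\[
\liminf_{R\to\infty}\frac{N_u^{\rm h}(R)}{|B_R|}>\nu^{\rm h}\,,\quad
\liminf_{R\to\infty}\frac{N_u^{\rm o}(R;[\ga])}{|B_R|}>\nu^{\rm o}([\ga])\,,\quad
\liminf_{R\to\infty}\frac{V_u^{\rm t}(R;[\cT])}{|B_R|}>\nu^{\rm t}([\cT])\,.
\]
In particular, $u$ has positive topological entropy almost surely.
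\end{theorem}

There are only countably many knot types, so the following is immediate.

\begin{corollary}
Almost surely, $u$ has infinitely many horseshoes and, for all knot types at
once, infinitely many periodic orbits and an infinite volume of ergodic invariant
tori.
\end{corollary}

\begin{remark}
In~\cite{EPR} the torus~$\cT$ is simply called embedded. The proof there counts
invariant solid tori (Section~4.2 and Theorem~6.2) and obtains them from the thin
tubes of~\cite{Acta}, so we have made explicit that $\cT$ bounds a solid torus. A
torus in~$\RR^3$ can also enclose the exterior of a nontrivial knot; neither that
proof nor ours treats such tori. The additional control of periods, Lyapunov
exponents and frequencies given in~\cite{EPR} is recovered in
Remark~\ref{R.param}. We do not revisit the companion results on zeros and on the
flat $3$-torus.
\end{remark}

\subsection{Overview of the earlier proof}

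The probabilistic scheme of~\cite{EPR}, modeled on the work of Nazarov and
Sodin~\cite{NS}, is that a robust structure which occurs in one Beltrami field
occurs in~$u$ with positive density. We keep this scheme. The real difficulty is
to produce the robust examples, and it is met in~\cite{EPR} in three different
ways. The periodic orbits come from~\cite{Annals}. The horseshoe comes from
perturbing an axisymmetric field, and depends on the numerical values of two
integrals of Bessel functions along separatrices. The tori come from~\cite{Acta},
a paper of more than seventy pages. There a boundary value problem is solved in a
tube of thickness~$\ep$, with sharp estimates in~$\ep$, in order to detect a twist
of size~$\ep^2$.

Berger, Florio and Peralta-Salas~\cite{BFP} later obtained horseshoes without
numerics, and indeed universal dynamics, by unfolding homoclinic tangencies. We
know of no earlier proof of the statement on knotted tori that avoids the
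thin-tube estimates of~\cite{Acta}.

\subsection{Some technical remarks}

The fields in~\cite{Acta} are hard to analyze because their Poincar\'e maps are
very close to a rigid rotation. We avoid this regime by using the linearity of
the equation. Let $s$ be the arc length along a knot and $w$ a complex coordinate
in its normal planes. We first find a Beltrami field that runs along the knot and
rotates the normal planes at a constant rate~$\om$. We then add a second Beltrami
field, which vanishes to second order on the knot, with the \emph{large}
amplitude~$1/\ep$. In the variable $z=w/\ep$, the sum converges as $\ep\to0$ to
\begin{equation}\label{model}
\dot s=1\,,\qquad
\dot z=i\om\Big[z+\Big(1+\de\cos\frac{2\pi s}L\Big)\bar z^2\Big]\,,
\end{equation}
where $L$ is the length of the knot and $\de$ is a free parameter. For $\de=0$
this system has a center surrounded by a triangle of saddle connections. The
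center gives the tori, the saddles give the periodic orbits, and the splitting of
the sides gives the horseshoe. Neither the twist nor the splitting depends
on~$\ep$, and Taylor's formula is the only estimate needed.

Several ingredients have precedents. Solving a Cauchy problem on a ribbon around
the knot, and then approximating globally, is the strategy of~\cite{Annals}. The
operator $\curl\curl+\curl$ goes back to Chandrasekhar and Kendall~\cite{CK} and
also appears in~\cite{EPR}. That a harmonic term can be chosen freely at each
order of a formal expansion about a closed field line is familiar in plasma
physics since Mercier~\cite{Me}; Duignan and Meiss~\cite{DM} treat Beltrami
fields, including an example near a $1{:}3$ resonance. Closest to our
construction is the work of Enciso, Luque and Peralta-Salas~\cite{ELP}, who add
such harmonic terms to the fields of~\cite{Acta} as small perturbations, through
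the boundary data, to create hyperbolic orbits. The Hamiltonian of~\eqref{model}
with $\de=0$ is the H\'enon--Heiles cubic~\cite{HH}, which is also the standard
model of the $1{:}3$ resonance. Our contribution is to realize the harmonic terms
by exact local solutions and to amplify them until they govern the dynamics.

\subsection{Outline of the paper}

Section~\ref{S.approx} proves an approximation result, and
Section~\ref{S.random} deduces that $u$ contains a positive density of
approximate copies of any local Beltrami field. The scaling limit is established
in Section~\ref{S.tube}, and the system~\eqref{model} is analyzed in
Section~\ref{S.model}. Section~\ref{S.proof} puts the pieces together.

\section{Approximation of Beltrami fields}\label{S.approx}

Consider the formally self-adjoint operator $Q:=\curl\curl+\curl$. If a vector
field~$A$ solves the Helmholtz equation $\Delta A+A=0$, then
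\begin{equation}\label{Q}
QA=\nabla\Div A+\curl A+A\,,\qquad\text{and hence}\qquad \curl QA=QA\,.
\end{equation}
Conversely, a Beltrami field~$v$ satisfies $\Div v=0$, $\Delta v+v=0$ and $Qv=2v$.

For $\xi\in\Sph$, the map $c\mapsto i\xi\times c$ on~$\CC^3$ has the simple
eigenvalues $0,\pm1$. One checks that $i\xi\times p(\xi)=p(\xi)$ and
$p(-\xi)=\overline{p(\xi)}$, so the $U_{lm}$ are real Beltrami fields. Moreover,
$p(\xi)\neq0$ unless $\xi=(\pm1,0,0)$. Away from these two points, \eqref{Q}
therefore shows that $Q(c\,e^{i\xi\cdot x})$ is a constant multiple of
$p(\xi)\,e^{i\xi\cdot x}$ for every $c\in\CC^3$.

The next result is known~\cite{Acta,EPR}. We prove it by the duality argument of
Lax and Malgrange~\cite{La,Ma}.

\begin{proposition}\label{P.approx}
Let $K\subset\RR^3$ be a compact set with connected complement, and let $v$ be a
Beltrami field on a neighborhood of~$K$. For every~$k$, the field $v$ is a limit
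in $C^k(K)$ of finite real linear combinations of the~$U_{lm}$.
\end{proposition}

\begin{proof}
By the Hahn--Banach theorem, it suffices to show that a vector-valued
distribution~$T$ supported in~$K$ that annihilates all the~$U_{lm}$ also
annihilates~$v$. The continuous function
$\xi\mapsto\langle T,p(\xi)e^{i\xi\cdot x}\rangle$ is orthogonal to
every~$Y_{lm}$, so it vanishes on~$\Sph$. By the preceding paragraph and
continuity in~$\xi$,
\begin{equation}\label{QT}
\langle QT,c\,e^{i\xi\cdot x}\rangle=0\qquad\text{for all }c\in\CC^3,\ \xi\in\Sph\,.
\end{equation}

Let $W:=G*QT$, where $G(x):=-\cos|x|/(4\pi|x|)$ is a fundamental solution of
$\Delta+1$. For large~$|x|$, the function $y\mapsto G(x-y)$ solves the Helmholtz
equation in a ball containing~$K$. Its expansion in spherical harmonics converges
in $C^\infty$ near~$K$, and each term is a multiple of
$\int_\Sph Y_{lm}(\xi)e^{i\xi\cdot y}\,d\sigma(\xi)$. Thus \eqref{QT} gives
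$W(x)=0$ for large~$|x|$. Since $W$ is analytic on the connected set
$\RR^3\setminus K$, it is supported in~$K$. Therefore
\[
2\langle T,v\rangle=\langle QT,v\rangle=\langle(\Delta+1)W,v\rangle
=\langle W,(\Delta+1)v\rangle=0\,.\qedhere
\]
\end{proof}

\section{Gaussian random Beltrami fields}\label{S.random}

By Parseval's identity,
$\sum_{l,m}|\pd^\alpha U_{lm}(x)|^2=\int_\Sph|\xi^\alpha p(\xi)|^2\,d\sigma$ for
all $x$ and~$\alpha$. Hence $\sum_{l,m}\|U_{lm}\|^2_{H^k(B_R)}<\infty$, and the
series~\eqref{defu}, whose terms are independent and centered, converges almost
surely in every $H^k(B_R)$. So it converges in $C^\infty(\RR^3)$ to a Beltrami
field. Parseval's identity also gives
\begin{equation}\label{cov}
\bE[u(x)\otimes u(y)]=\int_\Sph p(\xi)\otimes\overline{p(\xi)}\,
e^{i\xi\cdot(x-y)}\,d\sigma(\xi)\,.
\end{equation}
Thus the law of~$u$ is invariant under the translations $\tau_yu:=u(y+\cdot)$.

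\begin{proposition}\label{P.density}
Let $K\subset B_r$ and $v$ be as in Proposition~\ref{P.approx}, and fix $k$ and
$\eta>0$. There is a constant $\nu>0$ such that, almost surely, every large enough
ball~$B_R$ contains at least $\nu|B_R|$ pairwise disjoint balls $B_r(y)$ with
\[
\|\tau_yu-v\|_{C^k(K)}<\eta\,.
\]
\end{proposition}

\begin{proof}
We first check that the event $\|u-v\|_{C^k(K)}<\eta$ has probability $P>0$.
Proposition~\ref{P.approx} gives a sum $\sum_{l\leq N}\alpha_{lm}U_{lm}$ within
$\eta/3$ of~$v$ in $C^k(K)$. Adding zero terms, we may take $N$ so large that
$\|\sum_{l>N}a_{lm}U_{lm}\|_{C^k(K)}<\eta/3$ with positive probability. The event
$\|\sum_{l\leq N}(a_{lm}-\alpha_{lm})U_{lm}\|_{C^k(K)}<\eta/3$ is independent of
this one and also has positive probability. Hence $P>0$.

Next we recall the classical argument showing that the translations are mixing.
The entries of~\eqref{cov} are linear combinations of derivatives of
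$\sin|x-y|/|x-y|$, so they tend to~$0$ as $|x-y|\to\infty$. If $F_1,F_2$ are
functionals of the form $\exp(i\sum_jc_j\cdot u(x_j))$, with finitely many
$c_j,x_j\in\RR^3$, the formula for the Gaussian characteristic function then gives
\[
\bE[F_1(\tau_yu)F_2(u)]\to\bE F_1\,\bE F_2\qquad\text{as }|y|\to\infty\,.
\]
These functionals span a dense subspace of~$L^2$, so the same holds for all
$F_1,F_2\in L^2$. In particular, the lattice $2r\ZZ^3$ acts ergodically.

By the pointwise ergodic theorem for $\ZZ^3$-actions~\cite[Chapter~6]{Kr}, the
proportion of points $y\in2r\{-n,\dots,n\}^3$ with
$\|\tau_yu-v\|_{C^k(K)}<\eta$ tends to~$P$ almost surely. The balls $B_r(y)$ are
pairwise disjoint, and they lie in~$B_R$ if $n=\lfloor(R-r)/(2\sqrt3\,r)\rfloor$.
So any $\nu<P/(4\sqrt3\,\pi r^3)$ will do.
\end{proof}

\section{Beltrami fields in a thin tube}\label{S.tube}

Let $\ga:\RR/L\ZZ\to\RR^3$ be an analytic embedded curve, parametrized by arc
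length. Choose analytic orthonormal fields $e_1(s),e_2(s)$ with
$e_1\times e_2=\ga'$; for instance, obtain $e_1$ by projecting and normalizing a
constant vector that is nowhere parallel to~$\ga'$. The map
\[
(s,w)\mapsto\ga(s)+w_1e_1(s)+w_2e_2(s)\,,\qquad w=w_1+iw_2\,,
\]
defines analytic coordinates near~$\ga$. We describe a vector field by its
components $\dot s$ and $\dot w$ in these coordinates. The symbol $O_n$ stands for
any analytic function or vector field near~$\ga$ that is $O(|w|^n)$.

The coordinates are orthonormal along~$\ga$. Hence $\nabla s=\ga'+O_1$,
$\nabla w_j=e_j+O_1$, and the volume form is $J\,ds\,dw_1\,dw_2$ with $J=1+O_1$.
As $\pd_s$ does not lower the order of vanishing, any function $F=O_n$ with
$n\geq1$ satisfies
\begin{equation}\label{lead}
\nabla F=e_1\,\pd_1F+e_2\,\pd_2F+O_n\,,\qquad
\Delta F=(\pd_1^2+\pd_2^2)F+O_{n-1}\,,
\end{equation}
where $\pd_j:=\pd/\pd w_j$.

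\begin{lemma}\label{L.helm}
For any $n\geq1$ and any analytic $a:\RR/L\ZZ\to\CC$, the equation $\Delta F+F=0$
has a solution near~$\ga$ of the form $F=a(s)w^n+O_{n+1}$.
\end{lemma}

\begin{proof}
The Laplacian is elliptic, so the ribbon $\{w_2=0\}$ is noncharacteristic. By the
Cauchy--Kovalevskaya theorem, the problem
\[
(\Delta+1)g=-(\Delta+1)(aw^n)\,,\qquad g=\pd_2g=0\ \text{ on }\{w_2=0\}
\]
has a unique analytic solution near each point of~$\ga$. By uniqueness, these
solutions glue together on a neighborhood of~$\ga$. Since $w^n$ is harmonic
in~$(w_1,w_2)$, the right-hand side is $O_{n-1}$ by~\eqref{lead}.

Suppose that $g$ is not $O_{n+1}$, and let $g_m$, of degree $m\leq n$, be the first
nonzero term of its Taylor expansion in $(w_1,w_2)$. The Cauchy data show that
$g_m$ is divisible by~$w_2^2$. The terms of degree $m-2$ in the equation give
$(\pd_1^2+\pd_2^2)g_m=0$. But a harmonic polynomial divisible by $w_2^2$ is zero.
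Hence $g=O_{n+1}$, and we take $F:=aw^n+g$.
\end{proof}

\begin{lemma}\label{L.modes}
For any $n\geq0$ and any analytic $b:\RR/L\ZZ\to\CC$, there is a Beltrami field
$V_{n,b}$ near~$\ga$ with components
\[
\dot s=O_{n+1}\,,\qquad\dot w=\overline{b(s)\,w^n}+O_{n+1}\,.
\]
\end{lemma}

\begin{proof}
Applying Lemma~\ref{L.helm} to each Cartesian component, we find a complex
solution of $\Delta A+A=0$ with
\[
A=\frac{b\,w^{n+2}}{(n+1)(n+2)}\,e_1+O_{n+3}\,.
\]
By~\eqref{lead}, $\Div A=b\,w^{n+1}/(n+1)+O_{n+2}$, and so
$\nabla\Div A=b\,w^n(e_1+ie_2)+O_{n+1}$. Also $\curl A+A=O_{n+1}$. By~\eqref{Q},
\[
V_{n,b}:=\Real QA=\Real\big[b\,w^n(e_1+ie_2)\big]+O_{n+1}
\]
is a Beltrami field, and it has the stated components.
\end{proof}

\begin{lemma}\label{L.axis}
For a suitable choice of the frame $e_1,e_2$, there are a constant $\om>0$ and a
Beltrami field~$V$ near~$\ga$ with components
\[
\dot s=1+O_1\,,\qquad\dot w=i\om w+O_2\,.
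\]
\end{lemma}

\begin{proof}
Taking real parts in Lemma~\ref{L.helm}, we find a solution of $\Delta A+A=0$ with
$A=w_1e_2+O_2$. Along~$\ga$ we have $A=0$, $\curl A=\ga'$ and $\Div A=0$. The last
identity implies that $\nabla\Div A$ is normal to~$\ga$. By~\eqref{Q}, the
Beltrami field $QA$ thus has $\dot s=1+O_1$. Subtracting a field $V_{0,b}$, we can
arrange that
\[
\dot s=1+O_1\,,\qquad\dot w=\alpha(s)\,w+\beta(s)\,\bar w+O_2\,.
\]
Subtracting $V_{1,\bar\beta}$, we can further assume that $\beta=0$. Call the
resulting field~$V$. Since $J=1+O_1$, its divergence along~$\ga$ is
$2\Real\alpha$. Hence $\alpha=ic$ for a real function~$c(s)$.

Choose $\om>0$ so that $\te(s):=\int_0^s(c-\om)$ satisfies $\te(L)\in2\pi\ZZ$.
Rotating the frame by the angle $\te(s)$ gives another periodic analytic frame. It
replaces $w$ by $e^{-i\te}w$, and therefore $c$ by $c-\te'=\om$.
\end{proof}

We fix this frame from now on. Let $M:=\RR/L\ZZ\times\{z\in\CC:|z|\leq2\}$. For
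small $\ep>0$, the substitution $w=\ep z$ identifies $M$ with the closed tube
$K_\ep$ of radius $2\ep$ around~$\ga$.

\begin{proposition}\label{P.limit}
Let $f(s,z)=\sum_{n=0}^Nb_n(s)z^n$ with $b_n:\RR/L\ZZ\to\CC$ analytic. There are
Beltrami fields~$v_\ep$ on a neighborhood of~$K_\ep$ which, in the coordinates
$(s,z)$, converge in $C^\infty(M)$ as $\ep\to0$ to the field
\[
\dot s=1\,,\qquad\dot z=i\om z+\overline{f(s,z)}\,.
\]
\end{proposition}

\begin{proof}
Set
\[
v_\ep:=V+\sum_{n=0}^N\ep^{1-n}\,V_{n,b_n}\,.
\]
This is a Beltrami field on a neighborhood of~$\ga$ that does not depend on~$\ep$.
By Taylor's formula, the substitution $w=\ep z$ turns an $O_m$ term into one of
size $O(\ep^m)$ in every $C^k(M)$. Hence $\dot s=1+O(\ep)$ and
\[
\dot z=\frac{\dot w}\ep=i\om z+O(\ep)+\sum_{n=0}^N\ep^{-n}
\Big(\ep^n\,\overline{b_nz^n}+O(\ep^{n+1})\Big)
=i\om z+\overline{f(s,z)}+O(\ep)\,.\qedhere
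\]
\end{proof}

\section{A model flow with stable tori and stable chaos}\label{S.model}

Let $X_\de$ denote the vector field~\eqref{model} on~$M$. It is the limit in
Proposition~\ref{P.limit} for $f=-i\om\,(1+\de\cos(2\pi s/L))\,z^2$. To study it we
use three classical results, which we now state.

\smallskip\noindent\emph{The twist theorem} (Moser~\cite{Mo}; for the measure
estimate, P\"oschel~\cite{Po} and, in the setting of maps, Shang~\cite{Sh}). Let
$\Pi_0(\te,I)=(\te+\Omega(I),I)$ on a closed annulus~$\cA$, with $\Omega$ analytic
and $\Omega'$ nowhere zero. There is an integer~$k$ with the following property.
If a smooth exact area-preserving map~$\Pi$ is close enough to~$\Pi_0$ in~$C^k$,
it has a compact set of invariant circles of area at least $|\cA|/2$. Each circle
is the image of a smooth embedding that conjugates a Diophantine rotation
$\te\mapsto\te+\Omega(I_0)$ to~$\Pi$. This embedding is $C^1$-close to
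$\te\mapsto(\te,I_0)$, uniformly as $\Pi\to\Pi_0$.

\smallskip\noindent\emph{Melnikov's criterion}~\cite[Section~4.5]{GH}. Let
$H_0+\de H_1$ be a smooth planar Hamiltonian, with $H_0$ autonomous and $H_1$
periodic in time. Let $q(t)$ be an orbit of~$H_0$ from one saddle to another. For
small~$\de$, the saddles continue to hyperbolic fixed points of the period map. If
\[
t_0\mapsto\int_{-\infty}^\infty\{H_0,H_1\}(q(t),t+t_0)\,dt
\]
has a simple zero and $\de\neq0$ is small, the unstable manifold of the first
point meets the stable manifold of the second transversally, near~$q$.

\smallskip\noindent\emph{The Birkhoff--Smale theorem}, with the inclination
lemma~\cite[Sections~5.1--5.3]{GH}. Near a cycle of transverse heteroclinic orbits
between hyperbolic fixed points, a surface diffeomorphism has a compact hyperbolic
set on which an iterate is conjugate to a Bernoulli shift. This set persists under
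$C^1$-small perturbations.

\smallskip
In the rest of the paper we write $z=x+iy$.

\begin{proposition}\label{P.model}
Given $L,\om>0$, there are constants $\de,c>0$, an integer~$k$ and a
$C^k$-neighborhood $\cU$ of the pair $(X_\de,1)$ with the following property. If
$(Y,J)\in\cU$ is smooth and the vector field~$Y$ preserves the volume form
$J\,ds\,dx\,dy$, then $Y$ has, in the interior of~$M$:
\begin{enumerate}
\item a compact set of volume at least~$c$ that is a union of ergodic invariant
tori isotopic to~$\pd M$;
\item a hyperbolic periodic orbit isotopic to the core $\{z=0\}$;
\item a horseshoe.
\end{enumerate}
\end{proposition}

\begin{proof}
With $t:=\om s$ and $\ka:=2\pi/(\om L)$, the system~\eqref{model} becomes
$x'=-\pd_yH$, $y'=\pd_xH$, where
\[
H=H_0+\de\,h\cos\ka t\,,\qquad H_0:=\tfrac12|z|^2+h\,,\qquad h:=\tfrac13\Real z^3\,.
\]
This Hamiltonian is invariant under the rotation $z\mapsto e^{2\pi i/3}z$. The
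critical points of~$H_0$ solve $z+\bar z^2=0$. They are the minimum $z=0$ and the
three saddles $z^3=-1$. Since
\[
H_0-\tfrac16=\big(\tfrac12-x\big)\big(y^2-\tfrac13(x+1)^2\big)\,,
\]
the saddles are the vertices of an invariant equilateral triangle. Its sides form
a heteroclinic cycle, and its punctured interior is filled by the closed orbits
$\{H_0=E\}$, $0<E<\frac16$. If $Y$ is close to~$X_0$, its Poincar\'e map~$\Pi$ on
$\{s=0\}$ is defined on a fixed neighborhood of the closed triangle. It is
$C^k$-close to the Poincar\'e map $\Pi_0$ of~$X_0$ when $Y$ is $C^k$-close to~$X_0$.

\smallskip\noindent\emph{Step 1: Invariant tori.} The period of the orbit
$\{H_0=E\}$ is analytic in~$E$ and tends to infinity as $E\to\frac16$, so it is
not constant. Hence there is a closed annulus~$\cA$ of these orbits on which, in
action-angle variables, $\Pi_0(\te,I)=(\te+\Omega(I),I)$ with $\Omega'$ nowhere
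zero. Let $k$ be given by the twist theorem.

Suppose that $(Y,J)$ is $C^k$-close to $(X_0,1)$ and that $Y$ preserves
$J\,ds\,dx\,dy$. Then $\Pi$ preserves the flux form $\rho\,dx\wedge dy$, where
$\rho:=J\dot s|_{s=0}$ is $C^k$-close to~$1$. The change of variables
\[
(x,y)\mapsto\Big(\int_0^x\rho(x',y)\,dx',\ y\Big)
\]
is $C^k$-close to the identity and turns this form into the standard one. In the
new variables $\Pi$ preserves area. It is also exact, because it is defined on a
disk containing~$\cA$. So the twist theorem applies.

The orbits of~$Y$ through an invariant circle sweep out an invariant torus, which
is ergodic because the rotation is irrational. Each section $\{s=\text{const}\}$ of
this torus is $C^1$-close to a circle $\{I=I_0\}$. The torus is therefore a graph
over $\RR/L\ZZ\times\{I=I_0\}$, and so it is isotopic to~$\pd M$. The volume filled
by the tori is the integral of the return time over the circles, with respect to
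the flux form. This is at least $c:=L|\cA|/4$. Thus (1) holds throughout some
open $C^k$-neighborhood $\cU_0$ of $(X_0,1)$.

\smallskip\noindent\emph{Step 2: Splitting of the sides.} On the side $x=\frac12$,
the unperturbed equation is $y'=\frac34-y^2$. Its solution
$y=\frac{\sqrt3}2\tanh\frac{\sqrt3\,t}2$ defines a heteroclinic orbit $q(t)$, along
which
\[
h(q(t))=\tfrac1{24}-\tfrac12y^2=-\tfrac13+\tfrac38\sech^2\tfrac{\sqrt3\,t}2\,.
\]
Up to sign, the Melnikov function is
\begin{align*}
\int_{-\infty}^\infty\frac{d\,h(q(t))}{dt}\,\cos\ka(t+t_0)\,dt
&=\frac{3\ka}8\,\sin\ka t_0\int_{-\infty}^\infty
\sech^2\tfrac{\sqrt3\,t}2\,\cos\ka t\,dt\\
&=\frac{\pi\ka^2}{2\sinh(\pi\ka/\sqrt3)}\,\sin\ka t_0\,.
\end{align*}
Here we integrated by parts and used
$\int_\RR\sech^2(at)\cos\ka t\,dt=\pi\ka/(a^2\sinh\frac{\pi\ka}{2a})$. The zero
$t_0=0$ is simple, whatever the value of $\ka>0$. By rotational symmetry, the same
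holds on the other two sides.

For small $\de>0$, the Poincar\'e map of~$X_\de$ therefore has three hyperbolic
fixed points joined in a transverse heteroclinic cycle, and $X_\de$ has a
horseshoe. Each fixed point gives a hyperbolic periodic orbit that meets every
disk $\{s=\text{const}\}$ once, and is thus isotopic to the core. Both properties
persist under $C^1$-small perturbations. To conclude, fix such a~$\de$, small
enough that $(X_\de,1)\in\cU_0$, and let $\cU\subset\cU_0$ be a small neighborhood
of $(X_\de,1)$.
\end{proof}

\section{Proof of the main theorem}\label{S.proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
A knotted torus is isotopic to the boundary of a thin tube around its core. A
closed curve is isotopic to an analytic one, obtained by truncating its Fourier
series. The three estimates can be proved separately, so we may assume that $\ga$
is analytic and that $\cT$ bounds a thin tube around~$\ga$.

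Let $L$ be the length of~$\ga$, take $\om$ from Lemma~\ref{L.axis}, and take
$\de,c,k,\cU$ from Proposition~\ref{P.model}. Proposition~\ref{P.limit} gives
Beltrami fields $v_\ep$ that converge to~$X_\de$ in the coordinates $(s,z)$. In
these coordinates the Euclidean volume form is $\ep^2J_\ep\,ds\,dx\,dy$, with
$J_\ep\to1$ in $C^\infty(M)$. Fix $\ep$ so small that $(v_\ep,J_\ep)$ lies in the
interior of~$\cU$. Then there is $\eta>0$ such that Proposition~\ref{P.model}
applies to every smooth divergence-free field within distance~$\eta$ of~$v_\ep$ in
$C^k(K_\ep)$. Any such field has in~$K_\ep$ a horseshoe, a periodic orbit isotopic
to~$\ga$, and a compact set of volume at least $c\ep^2$ made of ergodic invariant
tori isotopic to~$\cT$.

The tube $K_\ep$ has connected complement, so we can apply
Proposition~\ref{P.density} to $v_\ep$ and~$K_\ep$. Almost surely, for all
large~$R$, the ball $B_R$ contains at least $\nu|B_R|$ disjoint balls in each of
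which $u$ has all these invariant sets. Hence
\[
N_u^{\rm h}(R)\geq\nu|B_R|\,,\qquad N_u^{\rm o}(R;[\ga])\geq\nu|B_R|\,,\qquad
V_u^{\rm t}(R;[\cT])\geq c\ep^2\nu|B_R|\,.
\]
Halving the constants gives the strict inequalities of the theorem; to
define~$\nu^{\rm h}$, take $\ga$ to be a circle. Finally, a flow with a horseshoe
has positive topological entropy.
\end{proof}

\begin{remark}\label{R.param}
As in~\cite[Theorem~6.2]{EPR}, one can count only those periodic orbits whose
period and Lyapunov exponent lie in prescribed open intervals of $(0,\infty)$.
Indeed, take $f=bz$ in Proposition~\ref{P.limit}, with a constant $b>\om$. The core
of~$M$ is then a hyperbolic orbit of the limit field, with period~$L$ and exponent
$(b^2-\om^2)^{1/2}$. Multiplying $v_\ep$ by $\lambda>0$ changes these limiting values
to $L/\lambda$ and $\lambda(b^2-\om^2)^{1/2}$, which are arbitrary positive numbers.
The orbit, its period and its exponent vary continuously under $C^1$-small
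perturbations, so Proposition~\ref{P.density} applies as before. As for the tori,
those found in Step~1 bound invariant solid tori, have Diophantine frequency
$\Omega(I_0)$, and have twist close to $\Omega'(I_0)\neq0$.
\end{remark}

\end{document}
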